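# A short proof of the Braides–Komilov homogenization theorem for critical fractional phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Komilov computed the Γ-limit of one-dimensional $H^{1/2}$ phase-transition energies with a rapidly oscillating coefficient. We give a short, self-contained proof of their theorem. We write the energy as an average of finite-range energies. For two-valued functions, a finite-range energy bounds the total variation of an explicit weighted moving average, with the sharp constant. This one inequality gives compactness and both terms of the lower bound.

## 1. The theorem

We make the following assumptions.

- $W:\mathbb R\to[0,\infty)$ is continuous, vanishes exactly at $\pm1$, and satisfies $W(z)\ge c_1z^2-c_2$ for some $c_1,c_2>0$.
- $a:\mathbb R^2\to[\alpha,\beta]$, with $\alpha>0$, is continuous, symmetric, and $1$-periodic in each variable.
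- $\delta=\delta(\varepsilon)>0$ tends to $0$ as $\varepsilon\to0$, and $\log\delta/\log\varepsilon\to\lambda_0\in[0,\infty]$.

Set $a_\delta(s,t)=a(s/\delta,t/\delta)$ and
$$
\lambda=\min\{\lambda_0,1\},\qquad a_{\min}=\min_t a(t,t),\qquad \bar a=\int_0^1\!\!\int_0^1a(s,t)\,ds\,dt .
$$
For $0<\varepsilon<1$ and $u\in L^2(0,1)$, define
$$
F_\varepsilon(u)=\frac1{\varepsilon|\log\varepsilon|}\int_0^1W(u)\,dt+\frac1{|\log\varepsilon|}\int_0^1\!\!\int_0^1a_\delta(s,t)\frac{|u(t)-u(s)|^2}{|t-s|^2}\,ds\,dt .
$$
Limits are taken along an arbitrary sequence $\varepsilon\to0$. The jump set of $u$ is denoted by $S(u)$.

**Theorem** (Braides–Komilov [4, Theorem 2.1]).

(i) *If $\sup_\varepsilon F_\varepsilon(u_\varepsilon)<\infty$, then $(u_\varepsilon)$ is relatively compact in $L^2(0,1)$, and every limit point belongs to $BV((0,1);\{-1,1\})$.*

(ii) *The functionals $F_\varepsilon$ Γ-converge in $L^2(0,1)$ to*
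$$
F(u)=\begin{cases}8\big((1-\lambda)a_{\min}+\lambda\bar a\big)\,\#S(u)&\text{if }u\in BV((0,1);\{-1,1\}),\\ +\infty&\text{otherwise.}\end{cases}
$$

### Previous proofs

The case of constant $a$, and hence also part (i), is due to Alberti, Bouchitté and Seppecher [2]. Their proof rests on a rearrangement inequality. For constant $a$ in higher dimensions, see Savin and Valdinoci [8] and the simplified proof of Heilmann [6], which uses interaction estimates on cylinders and a blow-up argument.

For oscillating $a$, the only proof I know is that of [4]. Its lower bound localizes near each jump and classifies the intervals of two mesoscopic partitions. It then uses the main estimate of [2], a discrete rearrangement lemma, and asymptotics of double harmonic sums. Its upper bound treats $\lambda_0<1$ and $\lambda_0\ge1$ separately, and uses two lemmas on singular integrals and an induction on the number of jumps.

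### What is new

The contribution of this note is the proof. Its main new ingredient is the moving average (4), whose derivative is given exactly by (5). This identity replaces the estimate of [2], the rearrangements, the partitions and the localization. The upper bound reduces to the mean of $a_\delta$ over a triangle. One argument covers all $\lambda_0\in[0,\infty]$.

No result of [2] or [4] is used. Apart from elementary integration theory, we need only the following standard form of Helly's theorem (see [3, Chapter 3]).

> A sequence $(w_n)$ bounded in $W^{1,1}(0,1)$ has a subsequence converging in $L^1$ to some $w\in BV(0,1)$. Along this subsequence, $|Dw|(0,1)\le\liminf\int_0^1|w_n'|$.

Several ideas come from earlier work. Conti, Garroni and Müller [5] decompose a critical singular kernel into truncated kernels, and we use a continuous version of this. Mollification is used to prove compactness for nonlocal phase transitions in [1]. Bounding an energy from below by the total variation of an auxiliary function is the device of Modica and Mortola [7]. From [4] we take the rounding of a length to a multiple of $\delta$ and, essentially, the recovery sequence.

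## 2. Decomposition into scales

For $h>0$ and a bounded coefficient $b\ge0$, let
$$
\Delta_h=\{(s,t)\in(0,1)^2:\ 0<t-s<h\},\qquad
E_h^b(u)=\frac4{h^2}\iint_{\Delta_h}b(s,t)\,|u(t)-u(s)|^2\,ds\,dt .
$$
We write $E_h$ for $E_h^{a_\delta}$. Since $\int_\rho^\infty 2h^{-3}\,dh=\rho^{-2}$, Tonelli's theorem and the symmetry of $a$ show that the double integral in $F_\varepsilon$ equals $\int_0^\infty E_h(u)\,dh/h$. Substituting $h=\varepsilon^\theta$ for $h\in(\varepsilon,1)$ gives
$$
F_\varepsilon(u)=\int_0^1E_{\varepsilon^\theta}(u)\,d\theta+\frac1{|\log\varepsilon|}\left(\frac1\varepsilon\int_0^1W(u)\,dt+\int_{(0,\varepsilon)\cup(1,\infty)}E_h(u)\,\frac{dh}h\right).\tag{1}
$$

Let $\theta\in(0,1)\setminus\{\lambda\}$. By the definition of $\lambda$, we have $\varepsilon^\theta/\delta\to\infty$ if $\theta<\lambda$, and $\varepsilon^\theta/\delta\to0$ if $\theta>\lambda$. We will show that a jump costs $8c(\theta)$ at scale $\varepsilon^\theta$, where
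$$
c(\theta)=\begin{cases}\bar a&\text{if }\theta<\lambda,\\ a_{\min}&\text{if }\theta>\lambda,\end{cases}
\qquad\text{so that}\qquad\int_0^1c(\theta)\,d\theta=(1-\lambda)a_{\min}+\lambda\bar a.\tag{2}
$$

We will twice discard a small set $B\subset(0,1)$. The pairs in $\Delta_h$ with $s\in B$ or $t\in B$ have area at most $2h|B|$. Therefore,
$$
\text{if }|u|\le1,\text{ these pairs contribute at most }32\beta|B|/h\text{ to }E_h(u).\tag{3}
$$

## 3. The moving average

**Lemma.** *Let $0<h<1$. Let $b:\mathbb R^2\to[\alpha,\beta]$ be continuous, symmetric and $h$-periodic in each variable, with mean $\bar b$. For every measurable $v:(0,1)\to\{-1,1\}$ there is a Lipschitz function $w:[0,1]\to[-\beta,\beta]$ such that*
$$
4\int_0^1|w'|\,dx\le E_h^b(v),\qquad \int_0^1|w-\bar b\,v|\,dx\le \beta h\Big(2+\frac{E_h^b(v)}{4\alpha}\Big).
$$

*Proof.* For $0\le x\le1-h$, put
$$
w(x)=\frac1{h^2}\int_x^{x+h}\!\!\int_x^{x+h}b(s,t)\,v(\min\{s,t\})\,ds\,dt,\tag{4}
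$$
and let $w=w(1-h)$ on $[1-h,1]$. Clearly $|w|\le\beta$. The integrand is symmetric in $(s,t)$, so Leibniz's rule and periodicity give, for $0<x<1-h$,
$$
\begin{aligned}
w'(x)&=\frac2{h^2}\int_x^{x+h}\big[b(x+h,t)\,v(t)-b(x,t)\,v(x)\big]\,dt\\
&=\frac2{h^2}\int_x^{x+h}b(x,t)\,\big(v(t)-v(x)\big)\,dt .
\end{aligned}\tag{5}
$$
This computation is valid for any continuous real function $v$. For our $v$, approximate it in $L^1(0,1)$ by continuous functions. The right-hand sides of (4) and (5) then converge in $L^1(0,1-h)$, so (5) holds for the weak derivative. This derivative is bounded, so $w$ is Lipschitz.

Since $v=\pm1$, we have $|v(t)-v(x)|=\frac12|v(t)-v(x)|^2$. Taking absolute values in (5) and integrating in $x$ gives the first estimate.

The mean of $b$ over $(x,x+h)^2$ is $\bar b$. Hence, for $0<x<1-h$,
$$
|w(x)-\bar b\,v(x)|\le\frac\beta{h^2}\int_x^{x+h}\!\!\int_x^{x+h}|v(\min\{s,t\})-v(x)|\,ds\,dt\le\frac{2\beta}h\int_x^{x+h}|v(t)-v(x)|\,dt .
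$$
The integral of the right-hand side over $(0,1-h)$ is at most $\beta hE_h^b(v)/(4\alpha)$. The remaining interval $(1-h,1)$ contributes at most $2\beta h$ to $\int_0^1|w-\bar b\,v|$. ∎

## 4. Compactness and the lower bound

**Proposition.** *Fix $\theta\in(0,1)\setminus\{\lambda\}$. Suppose that*
$$
\int_0^1W(u_\varepsilon)\,dt=O(\varepsilon|\log\varepsilon|)\qquad\text{and}\qquad \ell:=\liminf E_{\varepsilon^\theta}(u_\varepsilon)<\infty .
$$
*Then a subsequence of $(u_\varepsilon)$ converges in $L^2$ to some $u\in BV((0,1);\{-1,1\})$ with $8c(\theta)\,\#S(u)\le\ell$.*

*Proof.* Write $r=\varepsilon^\theta$, and pass to a subsequence along which $E_r(u_\varepsilon)\to\ell$.

*Step 1: replace $u_\varepsilon$ by its sign.* Let $v_\varepsilon=\operatorname{sgn}u_\varepsilon$, with $\operatorname{sgn}0=1$. By the assumptions on $W$, for each $\eta>0$ there is $C_\eta$ such that $(|z|-1)^2\le\eta+C_\eta W(z)$ for all $z\in\mathbb R$. Hence $u_\varepsilon-v_\varepsilon\to0$ in $L^2$.

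Fix $\tau\in(0,1)$ and let $B_\varepsilon=\{|u_\varepsilon|<\tau\}$. Since $\min_{[-\tau,\tau]}W>0$, we have $|B_\varepsilon|=O(\varepsilon|\log\varepsilon|)=o(r)$. For $s,t\notin B_\varepsilon$,
$$
\tau|v_\varepsilon(t)-v_\varepsilon(s)|\le|u_\varepsilon(t)-u_\varepsilon(s)| .
$$
By (3), it follows that $\tau^2E_r(v_\varepsilon)\le E_r(u_\varepsilon)+o(1)$. As $\tau<1$ is arbitrary, $\limsup E_r(v_\varepsilon)\le\ell$.

*Step 2: apply the Lemma.* For small $\varepsilon$, choose $h$ and $b$ as follows.

- If $\theta<\lambda$, let $h=\delta\lfloor r/\delta\rfloor$ and $b=a_\delta$. Then $\bar b=\bar a$, and $h/r\to1$ because $r/\delta\to\infty$.
- If $\theta>\lambda$, let $h=r$ and let $b$ be the constant $\min\{a(p,q):|p-q|\le r/\delta\}$. Then $\bar b\to a_{\min}$, because $r/\delta\to0$ and $a$ is uniformly continuous.

In both cases $b$ satisfies the hypotheses of the Lemma, $h\le r$, and $b\le a_\delta$ on $\Delta_h$. Thus $E_h^b(v_\varepsilon)\le(r/h)^2E_r(v_\varepsilon)$. Since $h/r\to1$ and $\bar b\to c(\theta)$, the Lemma gives functions $w_\varepsilon$ with
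$$
|w_\varepsilon|\le\beta,\qquad\limsup\,4\int_0^1|w_\varepsilon'|\,dx\le\ell,\qquad w_\varepsilon-c(\theta)v_\varepsilon\to0\ \text{ in }L^1 .
$$

By Helly's theorem, a subsequence of $w_\varepsilon/c(\theta)$ converges in $L^1$ to some $u\in BV(0,1)$ with $4c(\theta)|Du|(0,1)\le\ell$. Along this subsequence $v_\varepsilon\to u$ in $L^1$. Hence $u=\pm1$ almost everywhere, and $|Du|(0,1)=2\,\#S(u)$. Since $|v_\varepsilon|=1$, we also have $v_\varepsilon\to u$ in $L^2$, and so $u_\varepsilon\to u$ in $L^2$. ∎

**Proof of (i).** Let $\sup F_\varepsilon(u_\varepsilon)<\infty$, so that $\int_0^1 W(u_\varepsilon)\,dt=O(\varepsilon|\log\varepsilon|)$. Put $\ell(\theta)=\liminf E_{\varepsilon^\theta}(u_\varepsilon)$. By (1) and Fatou's lemma,
$$
\int_0^1\ell(\theta)\,d\theta\le\liminf F_\varepsilon(u_\varepsilon)<\infty.\tag{6}
$$
So the Proposition applies for almost every $\theta$. Any one such $\theta$ gives a subsequence converging in $L^2$ to an element of $BV((0,1);\{-1,1\})$. The same argument applies to every subsequence of $(u_\varepsilon)$, which proves (i). ∎

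**Proof of the lower bound in (ii).** Let $u_\varepsilon\to u$ in $L^2$ with $\liminf F_\varepsilon(u_\varepsilon)<\infty$. Pass to a subsequence along which $F_\varepsilon(u_\varepsilon)$ is bounded and tends to this lower limit. Then (6) holds, and every limit supplied by the Proposition must equal $u$. Hence $u\in BV((0,1);\{-1,1\})$, and $\ell(\theta)\ge8c(\theta)\,\#S(u)$ for almost every $\theta$. By (2) and (6), $F(u)\le\liminf F_\varepsilon(u_\varepsilon)$. ∎

## 5. The upper bound

Let $u\in BV((0,1);\{-1,1\})$ have $N$ jumps, and extend it to $\mathbb R$ without adding jumps. Choose $\bar t$ with $a(\bar t,\bar t)=a_{\min}$. For small $\varepsilon$, move each jump by at most $\delta$ to a point of $\delta(\bar t+\mathbb Z)$. Call the resulting step function $z_\varepsilon$ and its jumps $y_1<\dots<y_N$. Put
$$
u_\varepsilon(x)=\frac1\varepsilon\int_x^{x+\varepsilon}z_\varepsilon(t)\,dt .
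$$
Then $|u_\varepsilon|\le1$, $|u_\varepsilon'|\le2/\varepsilon$ and $\int_{\mathbb R}|u_\varepsilon'|\le2N$. Moreover, $u_\varepsilon=z_\varepsilon$ outside a set of measure at most $N\varepsilon$. In particular, $u_\varepsilon\to u$ in $L^2(0,1)$ and $\int_0^1W(u_\varepsilon)\,dt=O(\varepsilon)$.

*A bound at all scales.* On $\Delta_h$ we have $|u_\varepsilon(t)-u_\varepsilon(s)|\le2\min\{1,h/\varepsilon\}$. Also, $\int_{\mathbb R}|u_\varepsilon(s+\rho)-u_\varepsilon(s)|\,ds\le2N\rho$ for $\rho>0$. Integrating over $0<\rho<\min\{h,1\}$ gives
$$
E_h(u_\varepsilon)\le8\beta N\min\{1,h/\varepsilon\}\min\{1,h^{-2}\}.\tag{7}
$$
So the last integral in (1) is at most $12\beta N$, and
$$
F_\varepsilon(u_\varepsilon)=\int_0^1E_{\varepsilon^\theta}(u_\varepsilon)\,d\theta+O\big(1/|\log\varepsilon|\big).\tag{8}
$$

*The limit at a fixed scale.* Fix $\theta\in(0,1)\setminus\{\lambda\}$ and let $h=\varepsilon^\theta$. For small $\varepsilon$, the points $0,y_1,\dots,y_N,1$ are more than $h$ apart. Up to a null set, the pairs in $\Delta_h$ with $z_\varepsilon(s)\ne z_\varepsilon(t)$ then form the $N$ disjoint triangles
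$$
T_j=\{(s,t):\ s<y_j<t<s+h\},\qquad |T_j|=h^2/2 .
$$
Applying (3) to the set where $u_\varepsilon\ne z_\varepsilon$, we get
$$
E_h(u_\varepsilon)=E_h(z_\varepsilon)+O(\varepsilon/h)=8\sum_{j=1}^N\frac1{|T_j|}\iint_{T_j}a_\delta\,ds\,dt+o(1).
$$
Each of these $N$ means tends to $c(\theta)$:

- If $\theta>\lambda$, then $h/\delta\to0$. Since $a_\delta(y_j,y_j)=a_{\min}$, uniform continuity of $a$ gives $\sup_{T_j}|a_\delta-a_{\min}|\to0$.
- If $\theta<\lambda$, then $\delta/h\to0$. Up to a set of area $O(h\delta)=o(h^2)$, the triangle $T_j$ is a union of cells of the grid $\delta\mathbb Z^2$. On each cell $a_\delta$ has mean $\bar a$.

Thus $E_{\varepsilon^\theta}(u_\varepsilon)\to8Nc(\theta)$ for almost every $\theta\in(0,1)$. By (7), these quantities are bounded by $8\beta N$. Dominated convergence in (8), together with (2), gives
$$
\lim F_\varepsilon(u_\varepsilon)=8N\int_0^1c(\theta)\,d\theta=F(u).
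$$
When $F(u)=+\infty$ the upper bound is trivial. This completes the proof of the Theorem. ∎
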